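\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Derivation of shallow water equations]{Derivation of shallow water equations for thin 3D viscous films with free surfaces of arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the viscous shallow water system, with or without capillarity, from the three-dimensional Navier--Stokes equations for a film of thickness $h$ on a slippery plane. For well-prepared data we prove an error estimate, of order $h$ in the standard scalings, on every time interval on which the limiting solution is smooth and has positive depth. It applies to classical free-surface flows on their lifespan, and to all varifold solutions for a liquid under a light gas, which exist for all times. The surface may overturn, entrain bubbles or shed droplets, so that Korn's inequality may fail in the liquid. The main ingredient is a blockwise Sobolev modification of the velocity, adapted from the work of Friedrich, Kreutz and Zemas on elastic rods with voids.
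\end{abstract}

\maketitle

\section{Introduction}

Thin layers of liquid are usually described by equations for their depth $\eta$ and horizontal velocity $U$ alone. A basic problem is to justify such models from the Navier--Stokes equations with a free surface. If the liquid slips on its substrate, the standard model is the \emph{viscous shallow water system}
\begin{equation}\label{SW}
\begin{aligned}
&\partial_t\eta+\Div(\eta U)=0,\\
&\eta\big(\partial_tU+(U\cdot\nabla)U\big)+\eta\nabla(g\eta-\sigma\Delta\eta)+\alpha U=\mu_0\Div(\eta\Sigma),\\
&\Sigma:=\nabla U+\nabla U^T+2(\Div U)\,\mathrm{Id}.
\end{aligned}
\end{equation}
The constants $g,\sigma,\alpha,\mu_0$ measure gravity, capillarity, friction and viscosity. Systems of this form were obtained by formal expansions in hydraulics \cite{GP,Marche}, for free films \cite{ED}, and in lubrication theory with strong slip \cite{MWW}. They have been studied extensively, see e.g.\ \cite{BD,KLN}.

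Rigorous derivations are available in neighbouring situations. The inviscid equations follow from the water wave problem for smooth irrotational flows \cite{ASL}. Thin film equations without inertia were justified for Hele-Shaw and Stokes flow \cite{GO,GuP}. {\sc Bresch} and {\sc Noble} \cite{BN1,BN2} derived shallow water models for smooth planar flows down an incline with a no-slip condition, where the velocity profile is parabolic. In the presence of slip, {\sc Stevenson} and {\sc Tice} \cite{ST} justified the shallow water limit for planar travelling bores. Weak solutions have been treated in thin domains with \emph{fixed} boundary, see e.g.\ \cite{MN}. To our knowledge, \eqref{SW} has not been justified for time-dependent three-dimensional flows, either for classical or for weak solutions.

One obstacle is that the energy gives little information on the shape of the liquid. Smooth free surfaces can self-intersect in finite time \cite{Castro,CS}, and a bound on their area allows for spikes, cavities and droplets. The dissipation controls only the symmetric gradient of the velocity, and only inside the liquid. On such sets there are no uniform Korn or trace inequalities, even for a fixed thickness.

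The same difficulty occurs for thin elastic bodies with voids. {\sc Friedrich, Kreutz} and {\sc Zemas} \cite{FKZ} overcame it for rods, and later for plates \cite{FKZ2}. They divide the body into blocks whose size is the thickness and sort the blocks by the amount of void surface they contain. On the good blocks they replace the deformation by a Sobolev map, using the Korn inequality for functions with small jump set \cite{CCS}. We transfer this idea to the flow problem, with the gas in the role of the void.

We consider a film of thickness of order $h$ with gravity $g/h$, friction coefficient $\alpha h$, viscosity $\mu$ and surface tension $\gamma$. Our main result, Theorem \ref{main}, bounds the distance between any varifold solution and a smooth solution of \eqref{SW}. For fixed $\mu=\mu_0>0$ it gives convergence in the whole range $h\ll\gamma\lesssim h^{-1}$, with $\sigma=\lim h\gamma$. The error is $O(h)$ if $\gamma$ is constant or $\gamma=\sigma/h$. The constants are uniform as $\mu\to0$, so the inviscid Saint-Venant system is covered as well. In contrast to \cite{FKZ,FKZ2}, no curvature regularization is present.

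\subsection{Organization of the paper and proof strategy}
Section \ref{sec:model} contains the model and the results. The distance between the two flows is measured by a relative energy. Its interfacial part, and the way we differentiate it in time, follow {\sc Fischer} and {\sc Hensel} \cite{FH}, who proved weak-strong uniqueness for two viscous fluids. In their setting Korn's inequality holds in the whole space. Here it is of no use in the container, since the viscosity of the gas is very small or zero.

Section \ref{sec:block} is the core of the paper. It estimates the work which the viscous stress of the limiting flow does on the velocity error. We work below the energy needed to pierce the film, so that every column of width $h$ carries a nearly flat interface. A block at the bottom of such a column is good unless the film is too thin there. On good blocks the velocity error is close to a planar rigid motion by \cite{CCS}, and we glue these motions as in \cite[Section 3]{FKZ}. A coarea argument shows that the bad region has short boundary. A second application of \cite{CCS}, now in two dimensions, therefore produces a Sobolev field on the whole substrate. We carry this information up to the free surface along lines in six directions. Slicing in several directions is a familiar device for symmetric gradients, cf.\ \cite{CCF}.

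Section \ref{sec:proof} contains the relative energy inequality and the proof of Theorem \ref{main}. Section \ref{sec:ex} adapts the existence theorem of {\sc Abels} \cite{Abels} to our boundary conditions.

\subsection{Notation}\label{sec:not}
Let $\T:=\R^2/\mathbb Z^2$, $D:=\T\times(0,1)$ and $\Gamma:=\T\times\{0\}$. We write $x=(y,z)$ for points, $a=(a',a_z)$ for vectors, and $e_z$ for the vertical unit vector. Planar vector and matrix fields on $\T$ are also regarded as fields on $D$ which do not depend on $z$ and whose remaining entries vanish. We set $(\nabla u)_{ij}=\partial_ju_i$ and $e(u)=\frac12(\nabla u+\nabla u^T)$. Lebesgue measure is denoted by $|\cdot|$. Maps in $H^1$ are identified with their precise representatives. These are defined $\H^2$-a.e.\ and are absolutely continuous on almost every line in each given direction \cite[Chapter 4]{EG}.

Let $E\subset D$ have finite perimeter and indicator function $\chi$. Its \emph{interface} $S\subset\overline D$ is the reduced boundary of $E\cup\{z\le0\}$ in $\T\times\R$, with outer normal $\nu$. Thus
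\begin{equation}\label{GG}
\int_S\psi\cdot\nu\dd\H^2=\int_E\Div\psi\dd x+\int_\Gamma\psi_z\dd y\qquad\text{for }\psi\in C^1(\overline D;\R^3).
\end{equation}
We use the slicing theorem \cite[Section 3.11]{AFP} in the following form. On almost every line with direction $\tau$, the set $E\cup\{z\le0\}$ is, up to a null set, a locally finite union of intervals, whose endpoints are the points of $S$ on that line. At these points either $\nu\cdot\tau>0$ and the line leaves the set (an \emph{exit}), or $\nu\cdot\tau<0$ and it enters the set.

\section{The model and the main results}\label{sec:model}

Throughout, $g>0$ and $\alpha,\sigma,\mu_0\ge0$ are fixed.

\textbf{The three-dimensional model:}
The liquid occupies $E(t)\subset D$ and has density $1$ and viscosity $\mu>0$. The rest of $D$ contains a gas with density $\rho_{\rm g}\in[0,1]$ and viscosity $\mu_{\rm g}\in[0,1]$. Both values may be zero. With
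$$\rho:=\chi+\rho_{\rm g}(1-\chi),\qquad m:=\mu\chi+\mu_{\rm g}(1-\chi),$$
the equations are
\begin{gather*}
\partial_t\chi+u\cdot\nabla\chi=0,\qquad \Div u=0,\\
\rho\big(\partial_tu+(u\cdot\nabla)u\big)-\Div\big(2m\,e(u)\big)+\nabla p=-\tfrac gh\chi e_z+\gamma\,\mathbf H\,\H^2\llcorner S.
\end{gather*}
Here $\mathbf H$ is the mean curvature vector, $\gamma>0$, and the hydrostatic pressure of the gas is absorbed in $p$. On $\Gamma$ we impose the Navier condition $u_z=0$, $m\partial_zu'=\alpha hu'$. On the lid $\{z=1\}$ we impose perfect slip. Dry parts of $\Gamma$, should they occur, belong to $S$; this corresponds to complete wetting.

Let $\mathcal V$ be the space of $\varphi\in H^1(D;\R^3)$ with $\Div\varphi=0$ and $\varphi_z=0$ on $\partial D$. A \emph{test field} is an element of $\mathcal V\cap C^\infty(\overline D;\R^3)$, possibly depending smoothly on time. The following notion is that of \cite{Abels,FH}, adapted to our boundary conditions.

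\begin{definition}\label{def}
Let $E_0\subset D$ have finite perimeter and interface $S_0$, and let $u_0\in L^2(D;\R^3)$. A \emph{varifold solution} on $[0,T']$ consists of
$$\chi\in C\big([0,T'];L^1(D;\{0,1\})\big),\qquad u\in L^2(0,T';\mathcal V),$$
and a weakly$^*$ measurable family $V_t$ of nonnegative measures on $\overline D\times\mathbb S^2$. At $t=0$ these take the values $\chi_{E_0}$, $u_0$, and the measure $V_0$ induced by $(x,\nu(x))$ and $\H^2\llcorner S_0$. We require the following for a.e.\ $t$.

(i) For all $\phi\in C^\infty([0,T']\times\overline D)$,
$$\Big[\int_D\chi\phi\Big]_0^t=\int_0^t\!\!\int_D\chi(\partial_t\phi+u\cdot\nabla\phi).$$

(ii) For all test fields $\varphi$,
\begin{align*}
\Big[\int_D\rho u\cdot\varphi\Big]_0^t=\int_0^t\Big\{&\int_D\Big(\rho u\cdot\big(\partial_t\varphi+(u\cdot\nabla)\varphi\big)-2m\,e(u):e(\varphi)-\tfrac gh\chi\varphi_z\Big)\\
&-\alpha h\int_\Gamma u\cdot\varphi-\gamma\int(\mathrm{Id}-\nu\otimes\nu):\nabla\varphi\dd V\Big\}.
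\end{align*}

(iii) The energy $\mathcal F:=\frac12\int_D\rho|u|^2+\frac gh\int_D\chi z+\gamma V(\overline D\times\mathbb S^2)$ satisfies
$$\mathcal F(t)+\int_0^t\Big\{2\int_Dm|e(u)|^2+\alpha h\int_\Gamma|u|^2\Big\}\le\mathcal F(0).$$

(iv) The set $E(t)=\{\chi(t)=1\}$ has finite perimeter, and $\int\psi\cdot\nu\dd V_t=\int_{S(t)}\psi\cdot\nu\dd\H^2$ for all $\psi\in C(\overline D;\R^3)$.
\end{definition}

For $\rho_{\rm g}=\mu_{\rm g}=0$, this includes every classical solution of the one-fluid problem whose free surface is connected, embedded and disjoint from $\partial D$. One only has to extend the velocity to an element of $\mathcal V$, which is possible because its flux through the surface vanishes.

\textbf{The limiting model:}
Let $(\eta,U)$ be a smooth solution of \eqref{SW} on $[0,T]\times\T$ with $\eta>0$. Fix $\zeta\in C^\infty([0,1])$ with $\zeta(z)=z$ for $z\le\frac12$ and $\zeta(1)=0$. We associate to $(\eta,U)$ the fields
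\begin{equation}\label{fields}
s:=z-h\eta,\qquad \chi^*:=\chi_{\{s<0\}},\qquad \xi:=\frac{\nabla s}{|\nabla s|},\qquad v:=\big(\zeta'(z)U,\,-\zeta(z)\Div U\big).
\end{equation}
Then $v$ is a test field, and $\xi$ does not depend on $z$. The \emph{relative energy} is
\begin{equation}\label{rel}
\E:=\frac1h\Big\{\frac12\int_D\rho|u-v|^2+\frac gh\int_D(\chi-\chi^*)s+\gamma\int(1-\xi\cdot\nu)\dd V\Big\}.
\end{equation}
All three terms are nonnegative, since $(\chi-\chi^*)s=|\chi-\chi^*||s|$. The rescaled depth and discharge of the three-dimensional flow are
$$\eta_E:=\frac1h\int_0^1\chi\dd z,\qquad j_E:=\frac1h\int_0^1\chi u'\dd z.$$

\textbf{Main results:}
We collect the initial error and the modelling errors in
\begin{equation}\label{eps}
\eps_h:=\E(0)+h^2+\frac{\alpha^2h^2}{\mu}+|\mu-\mu_0|^2+|h\gamma-\sigma|^2+\frac{\rho_{\rm g}+\mu_{\rm g}}h.
\end{equation}

\begin{theorem}[Error estimate]\label{main}
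There are $h_0,c_0,C>0$, depending only on $(\eta,U)$, $T$, $\zeta$, $g,\alpha,\sigma,\mu_0$, with the following property. Let $0<h\le h_0$, $0<\mu\le\mu_0+1$ and $0<h\gamma\le\sigma+1$. Consider a varifold solution on $[0,T']$, $T'\le T$, with
\begin{equation}\label{thr}
\eps_h\le c_0\,h\gamma.
\end{equation}
Then, for a.e.\ $t\in(0,T')$,
\begin{gather}
\E(t)+\frac\mu h\int_0^t\!\!\int_{E}|e(u-v)|^2\le C\eps_h,\label{est1}\\
\|\eta_E(t)-\eta(t)\|_{L^2(\T)}+\|j_E(t)-\eta U(t)\|_{L^1(\T)}\le C\eps_h^{1/2}.\label{est2}
\end{gather}
\end{theorem}

\begin{proposition}[Existence]\label{exist}
If $\rho_{\rm g},\mu_{\rm g}>0$, then for all data as in Definition \ref{def} and every $T'>0$ there is a varifold solution on $[0,T']$.
\end{proposition}

The data $E_0=\{0<z<h\eta(0,y)\}$, $u_0=v(0)$ have $\E(0)=0$. Inserting the parameters into \eqref{eps} and \eqref{thr}, we obtain the following.

\begin{corollary}[Shallow water limit]\label{cor}
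Let $\mu=\mu_0>0$. As $h\to0$, suppose that
$$\gamma/h\to\infty,\qquad h\gamma\to\sigma,\qquad \E(0)=O(h^2),\qquad \rho_{\rm g}+\mu_{\rm g}=O(h^3).$$
Then varifold solutions on $[0,T]$ satisfy $\eta_E\to\eta$ in $L^\infty(0,T;L^2)$ and $j_E\to\eta U$ in $L^\infty(0,T;L^1)$, with error $O(h+|h\gamma-\sigma|)$. In particular, the error is $O(h)$ if $\gamma$ is constant and $\sigma=0$, or if $\gamma=\sigma/h$ and $\sigma>0$.
\end{corollary}

\begin{remark}[Variants and limitations]
(i) The case $\mu_0=0$ is the inviscid Saint-Venant system. For example, let $\mu=h$, $\gamma=\sigma/h$ with $\sigma>0$, and let the data and the gas be as in Corollary \ref{cor}. The error is then $O(h^{1/2})$, and $O(h)$ if $\alpha=0$.

(ii) A hole of diameter $h$ through the film creates an area of order $h^2$, hence a relative energy of order $h\gamma$. This explains \eqref{thr}. Positive surface tension in the three-dimensional model is essential for our proof, even if $\sigma=0$.

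(iii) For classical one-fluid solutions the estimate holds up to the minimum of $T$ and their lifespan. We do not prove a lower bound for this lifespan. In the presence of a gas, however light, Proposition \ref{exist} provides solutions on all of $[0,T]$.
\end{remark}

\begin{example}[Rough data]
Let $\gamma\ge h$, and let $(\eta,U)$ be given. Start from $\{0<z<h\eta(0,y)\}$, remove any number of balls, and add any number of droplets, all of them below the height $2h\max\eta$. If their total area is at most $h^3/\gamma$, their total volume is $O(h^3)$. With $u_0=v(0)$ we still have $\E(0)=O(h^2)$. As soon as there is one droplet, $E_0$ is disconnected, and $\|e(\cdot)\|_{L^2(E_0)}$ no longer controls the distance from a single rigid motion.
\end{example}

\section{Blockwise Sobolev modification of velocities}\label{sec:block}

In this section time plays no role. We fix $\kappa,K>0$ and $\eta\in C^1(\T)$ with $4\kappa\le\eta\le K$ and $|\nabla\eta|\le K$, and define $s,\chi^*,\xi$ by \eqref{fields}. We always assume $8Kh\le1$. For a set $E\subset D$ of finite perimeter we put
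$$X:=\int_S(1-\xi\cdot\nu)\dd\H^2,\qquad B:=\frac1{h^2}\int_D|\chi-\chi^*||s|\dd x,\qquad\delta:=B+h^2.$$
The smallness assumption will be
\begin{equation}\label{small}
h\le\eps_0,\qquad X\le\eps_0h^2,\qquad B\le\eps_0.
\end{equation}
Constants $C$ depend on $\kappa$ and $K$, but not on $\eps_0\le1$. We write
$$\|w\|_E^2:=\int_E\big(|w|^2+|e(w)|^2\big)\dd x,\qquad \ell:=\lceil1/h\rceil^{-1}\in[h/2,h],\qquad\Lambda:=\T\times(0,\kappa\ell).$$

\begin{proposition}[Sobolev modification]\label{mod}
There is $\eps_0=\eps_0(\kappa,K)>0$ such that, under \eqref{small}, the following holds. For every $w\in H^1(D;\R^3)$ with $w_z=0$ on $\Gamma$ there are $W\in H^1(\T;\R^2)$ and $\omega\subset\Lambda$ with $\Lambda\setminus\omega\subset E$ and
\begin{equation}\label{modest}
|\omega|\le Ch\delta,\qquad h\|W\|_{H^1(\T)}^2\le C\|w\|_E^2,\qquad\int_{\Lambda\setminus\omega}|w-W|^2\le Ch^2\|w\|_E^2.
\end{equation}
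\end{proposition}

The second proposition estimates the two residuals which will come from viscosity and from friction.

\begin{proposition}[Residual estimates]\label{res}
In the setting of Proposition \ref{mod}, let $\Sigma\in C^1(\T;\R^{2\times2}_{\rm sym})$ and $U\in C^1(\T;\R^2)$. Define
\begin{align*}
\mathcal L_1(w)&:=\int_E\big(\Sigma:e(w)+\eta^{-1}\Div(\eta\Sigma)\cdot w\big)\dd x,\\
\mathcal L_2(w)&:=h\int_\Gamma U\cdot w\dd y-\int_E\eta^{-1}U\cdot w\dd x.
\end{align*}
Then, with $C$ depending also on the $C^1$ norms of $\Sigma$ and $U$,
\begin{align}
|\mathcal L_1(w)|&\le C\sqrt{h\delta}\,\|w\|_E,\label{L1}\\
|\mathcal L_2(w)|&\le C\sqrt{h\delta}\,\big(\|w\|_{L^2(E)}+\sqrt h\,\|w\|_{L^2(\Gamma)}\big)+Ch^{3/2}\|e(w)\|_{L^2(E)}.\label{L2}
\end{align}
\end{proposition}

\subsection{Korn inequalities}
We use the following result of {\sc Cagnetti, Chambolle} and {\sc Scardia} \cite{CCS}, see also \cite[Theorem 3.6]{FKZ}. For the space $GSBD^2$ we refer to \cite{DM}. A \emph{rigid motion} is an affine map with skew-symmetric gradient.

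\begin{theorem}[Korn inequality for small jump sets]\label{korn}
Let $Q\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. There is $c>0$, invariant under translations and dilations of $Q$, with the following property. For every $f\in GSBD^2(Q)$ there are $\omega\subset Q$, a rigid motion $a$, and $\tilde f\in H^1(Q;\R^n)$ with $\tilde f=f$ on $Q\setminus\omega$, such that
\begin{gather*}
|\omega|\le c\,\H^{n-1}(J_f)^{n/(n-1)},\\
(\operatorname{diam}Q)^{-1}\|f-a\|_{L^2(Q\setminus\omega)}+\|e(\tilde f)\|_{L^2(Q)}\le c\|e(f)\|_{L^2(Q)}.
\end{gather*}
\end{theorem}

We apply it to piecewise smooth maps and to $f=\chi w$ with $w\in H^1$. In the latter case, truncation shows that $f\in(GSBV^2)^3\subset GSBD^2$, with $e(f)=\chi e(w)$ and $J_f\subset S$ up to an $\H^2$-null set.

We also need an elementary estimate, cf.\ \cite[Lemma 3.7]{FKZ}. If $Q$ is a box of fixed shape, $A\subset Q$ satisfies $|A|\ge|Q|/8$, and $a$ is affine, then
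\begin{equation}\label{aff}
\|a\|_{L^2(Q)}+\operatorname{diam}Q\,\|\nabla a\|_{L^2(Q)}\le C\|a\|_{L^2(A)}.
\end{equation}

\subsection{Geometry of the interface and selection of blocks}
We begin with bounds which do not require \eqref{small}. Let $d(y):=h^{-1}\int_0^1|\chi-\chi^*|\dd z$. A subset of $\R$ of measure $r$ has first absolute moment at least $r^2/4$. Hence
\begin{equation}\label{d}
|\eta_E-\eta|\le d,\qquad\int_\T d^2\le4B.
\end{equation}
On $\{z>2Kh\}$ we have $s\ge z/2\ge Kh$. Therefore
\begin{equation}\label{high}
|E\cap\{z>2Kh\}|\le ChB,\qquad|E|\le Ch(1+B),\qquad\int_Ez^2\le C(h^3+h^2B).
\end{equation}

From now on we assume \eqref{small}. For Borel sets $A\subset\T$ let $S_A:=S\cap(A\times\R)$ and
$$\theta(A):=\int_{S_A}|\nu-e_z|^2\dd\H^2.$$
Testing \eqref{GG} with fields independent of $z$ gives $\int_{S_A}\nu_z\dd\H^2=|A|$ and $h|D\eta_E|(A)\le\int_{S_A}|\nu'|\dd\H^2$. Consequently,
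\begin{equation}\label{area}
\H^2(S_A)=|A|+\tfrac12\theta(A),\qquad h|D\eta_E|(A)\le\theta(A)^{1/2}\big(|A|+\theta(A)\big)^{1/2}.
\end{equation}
Since $|\xi-e_z|\le Ch$, we have $\theta(A)\le4X+Ch^2\H^2(S_A)$. For small $\eps_0$, this and \eqref{area} yield
\begin{equation}\label{theta}
\theta(A)\le C\big(\eps_0+|A|\big)h^2,\qquad\text{in particular}\quad\theta(\T)\le Ch^2.
\end{equation}
We call a point of $S$ \emph{flat} if $|\nu-e_z|\le\frac14$, and \emph{steep} otherwise. The steep points over $A$ have area at most $16\,\theta(A)$.

Let $y_i$ be the nodes of the grid $\ell\mathbb Z^2/\mathbb Z^2$. We define the squares and blocks
$$q_i:=y_i+(-\ell,\ell)^2,\qquad Q_i:=q_i\times(0,\kappa\ell).$$
They have bounded overlap. Distinct nodes are \emph{neighbours} if their squares intersect; in that case $|q_i\cap q_j|\ge|q_i|/4$. By \eqref{theta}, $\theta_i:=\theta(q_i)\le C\eps_0h^2$.

\begin{lemma}[Good and bad blocks]\label{select}
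The nodes can be divided into good and bad ones, and a Borel set $Y\subset\T$ can be chosen, such that:
\begin{itemize}
\item[(i)] there are at most $CB/h^2$ bad nodes;
\item[(ii)] there are at most $CB^{1/2}/h$ pairs of neighbours of which one is good and one is bad;
\item[(iii)] $|Y|\le C\delta$, and $|Y\cap q_i|\le C\eps_0^{1/2}h^2$ for good $i$;
\item[(iv)] for $y\notin Y$, the segment $\{y\}\times(0,\kappa\ell)$ does not meet $S$ and lies in $E$ up to a null set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta_i$ be the mean of $\eta_E$ on $q_i$. The Poincar\'e inequality in $BV$ and \eqref{area} give
\begin{equation}\label{poinc}
\int_{q_i}|\eta_E-\eta_i|\le Ch\,\theta_i^{1/2}.
\end{equation}
Hence $|\eta_i-\eta_j|\le Ch^{-1}(\theta_i+\theta_j)^{1/2}$ for neighbours. By \eqref{d} and $\eta\ge4\kappa$, the number $N$ of nodes with $\eta_i<3\kappa$ is at most $CB/h^2$.

Let $n(\lambda)$ be the number of pairs of neighbours $i\sim j$ with $\eta_i<\lambda\le\eta_j$. By the Cauchy--Schwarz inequality and \eqref{theta},
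$$\int_{2\kappa}^{3\kappa}n(\lambda)\dd\lambda\le\sum_{\eta_i<3\kappa}\ \sum_{j\sim i}|\eta_i-\eta_j|\le\frac ChN^{1/2}\theta(\T)^{1/2}\le\frac{CB^{1/2}}h.$$
Choose $\lambda\in(2\kappa,3\kappa)$ with $n(\lambda)\le CB^{1/2}/h$, and call $i$ good if $\eta_i\ge\lambda$. This proves (i) and (ii).

Let $Y$ be the union of $\{\eta_E\le\kappa\}$, the projection of the steep points, and the null set on which vertical slicing fails. We enlarge it by a null set to make it Borel. Then $|Y|\le CB+16\,\theta(\T)\le C\delta$ by \eqref{d}. For good $i$ we have $\eta_i\ge2\kappa$, so \eqref{poinc} gives $|Y\cap q_i|\le Ch\theta_i^{1/2}+16\,\theta_i$. This proves (iii).

For $y\notin Y$, the vertical line over $y$ meets $S$ only in exits. It therefore meets $S$ exactly once, at the height $h\eta_E(y)>\kappa h$. This proves (iv).
\end{proof}

\subsection{Local estimates and construction of the modification}

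\begin{proof}[Proof of Proposition \ref{mod}]
\emph{Step 1: Rigid motions on good blocks.} Let $i$ be good, and set $e_i:=\|e(w)\|_{L^2(E\cap Q_i)}$. By Lemma \ref{select}(iii),(iv) and \eqref{area},
$$\H^2(S\cap Q_i)\le|Y\cap q_i|+\theta_i\le C\eps_0^{1/2}h^2.$$
We apply Theorem \ref{korn} to $\chi w$ on $Q_i$ and add $(Y\cap q_i)\times(0,\kappa\ell)$ to the exceptional set. This gives a rigid motion $a_i$ and a set $\omega_i\subset Q_i$ such that $Q_i\setminus\omega_i\subset E$, after discarding a null set, and
\begin{equation}\label{loc}
|\omega_i|\le Ch\big(|Y\cap q_i|+\theta_i\big),\qquad\|w-a_i\|_{L^2(Q_i\setminus\omega_i)}\le Che_i.
\end{equation}
For small $\eps_0$ we have $|\omega_i|\le|Q_i|/16$.

Next we use the wall. Since $w_z=0$ on $\Gamma$, integration of $\partial_zw_z=e(w)e_z\cdot e_z$ along the segments over $q_i\setminus Y$ gives $\|w_z\|_{L^2(Q_i\setminus\omega_i)}\le Che_i$. By \eqref{loc} and \eqref{aff},
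$$\|(a_i)_z\|_{L^2(Q_i)}+h\|\nabla(a_i)_z\|_{L^2(Q_i)}\le Che_i.$$
Skew-symmetry gives $\partial_za_i'=-\nabla_y(a_i)_z$. Thus the planar rigid motion $b_i(y):=a_i'(y,0)$ satisfies $\|a_i-b_i\|_{L^2(Q_i)}\le Che_i$, and
\begin{equation}\label{b1}
\|w-b_i\|_{L^2(Q_i\setminus\omega_i)}\le Che_i.
\end{equation}
For good neighbours, $(Q_i\cap Q_j)\setminus(\omega_i\cup\omega_j)$ has measure at least $|Q_i|/8$. Hence \eqref{aff} and \eqref{b1} imply
\begin{equation}\label{b2}
\|b_i-b_j\|_{L^2(Q_i\cap Q_j)}\le Ch(e_i+e_j),\qquad\|b_i\|_{L^2(Q_i)}\le C\big(\|w\|_{L^2(E\cap Q_i)}+he_i\big).
\end{equation}

\emph{Step 2: Gluing.} Let $\phi_i$ be the piecewise bilinear nodal functions of the grid. They form a partition of unity, vanish outside $q_i$, and satisfy $|\nabla\phi_i|\le C/h$. Let $G\subset\T$ be the union of the grid cells whose four corners are good. Define
$$W_0:=\sum_i\phi_ib_i\quad\text{on }G,\qquad W_0:=0\quad\text{on }\T\setminus G.$$
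On a cell in $G$ with corner $j$ we have $e(W_0)=\sum_i\operatorname{sym}\big((b_i-b_j)\otimes\nabla\phi_i\big)$. Summing \eqref{b2} over the cells gives
\begin{equation}\label{W0}
h\int_\T\big(|W_0|^2+|e(W_0)|^2\big)\le C\|w\|_E^2.
\end{equation}
The map $W_0$ jumps only across edges between a cell in $G$ and a cell outside $G$. The latter cell has both a good and a bad corner. Lemma \ref{select}(i),(ii) therefore gives
$$|\T\setminus G|\le CB,\qquad\H^1(J_{W_0})\le CB^{1/2}.$$

\emph{Step 3: Removal of the jumps.} We apply Theorem \ref{korn} with $n=2$ to the periodic extension of $W_0$ on $Q=(-1,1)^2$. We obtain $W_1\in H^1(Q;\R^2)$ with $\|e(W_1)\|_{L^2}\le C\|e(W_0)\|_{L^2}$, which equals $W_0$ outside a set $\omega^*$ with $|\omega^*|\le CB$. For small $\eps_0$ we have $|\omega^*|\le|Q|/2$. The classical Korn inequality and \eqref{aff} then give
$$\|W_1\|_{H^1(Q)}\le C\big(\|W_0\|_{L^2(\T)}+\|e(W_0)\|_{L^2(\T)}\big).$$
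Take $\psi\in C_c^\infty(Q)$ with $\sum_{k\in\mathbb Z^2}\psi(\cdot+k)=1$, and set $W:=\sum_{k}(\psi W_1)(\cdot+k)$. This map is periodic and satisfies the second bound in \eqref{modest} by \eqref{W0}. It equals $W_0$ outside the image $Y^*\subset\T$ of $\omega^*$.

Finally, let
$$\omega:=\bigcup_{i\text{ good}}\omega_i\ \cup\ \big((\T\setminus G)\cup Y^*\big)\times(0,\kappa\ell).$$
Then $\Lambda\setminus\omega\subset E$ up to a null set, which we add to $\omega$. By \eqref{loc}, \eqref{theta} and Lemma \ref{select}(iii), $|\omega|\le Ch\delta$. On $\Lambda\setminus\omega$ we have $w-W=\sum_i\phi_i(w-b_i)$, so the last bound in \eqref{modest} follows from \eqref{b1}.
\end{proof}

\subsection{Estimates along fibres}

\begin{proof}[Proof of Proposition \ref{res}]
Let $L:=\T\times(0,2Kh)$. By \eqref{high}, the set $E\setminus L$ contributes at most $C\sqrt{h\delta}\|w\|_E$ to $\mathcal L_1(w)$ and at most $C\sqrt{h\delta}\|w\|_{L^2(E)}$ to $\mathcal L_2(w)$. We may therefore restrict the volume integrals to $E\cap L$, and we keep the notation $\mathcal L_1,\mathcal L_2$. Let $W$ and $\omega$ be given by Proposition \ref{mod}, and put $f:=w-W$. By \eqref{modest},
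\begin{equation}\label{f}
\int_{E\cap L}\big(|f|^2+|e(f)|^2\big)\le C\|w\|_E^2.
\end{equation}

\emph{Step 1: Good fibres.} Fix unit vectors $\tau_1,\dots,\tau_6$ with $\tau_k\cdot e_z\ge\frac12$ such that the matrices $\tau_k\otimes\tau_k$ form a basis of $\R^{3\times3}_{\rm sym}$. Such vectors exist, since a quadratic form which vanishes on an open cone is zero. They span $\R^3$. At flat points, $\nu\cdot\tau_k\ge\frac14$ for all $k$.

Fix $\tau=\tau_k$. The \emph{fibres} $L_y:=\{(y,0)+r\tau:\ 0<r<2Kh/\tau_z\}$, $y\in\T$, partition $L$, with $\mathrm dx=\tau_z\dd r\dd y$. For Borel functions $F\ge0$, the area formula reads
\begin{equation}\label{af}
\int_{S\cap L}F\,|\nu\cdot\tau|\dd\H^2=\tau_z\int_\T\sum_{x\in S\cap L_y}F(x)\dd y.
\end{equation}
We call $L_y$ \emph{good} if the slicing properties of Subsection \ref{sec:not} hold on it and
\begin{itemize}
\item[(a)] it contains no steep point,
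\item[(b)] at least half of $L_y\cap\Lambda$ lies outside $\omega$,
\item[(c)] $L_y\setminus E$ has positive length.
\end{itemize}
Let $Y_k\subset\T$ be the set of base points of good fibres. Condition (a) fails on a set of measure at most $C\theta(\T)$, and (b) on a set of measure at most $C|\omega|/h$. If (c) fails, then $\int_{L_y}|\chi-\chi^*||s|\ge h^2/C$, which happens on a set of measure at most $CB$. Thus
\begin{equation}\label{Yk}
|\T\setminus Y_k|\le C\delta,\qquad\Big|\bigcup_{y\notin Y_k}L_y\Big|\le Ch\delta.
\end{equation}

On a good fibre every point of $S$ is an exit, by (a). By (b) and (c), $E\cap L_y$ is therefore a nonempty initial segment $\{0<r<r_y\}$, which ends at the only point of $S$ on $L_y$. Let $S_k\subset S\cap L$ be the set of these endpoints. We claim that
\begin{equation}\label{Sk}
\H^2(S_k\setminus S_j)\le C\delta\qquad\text{for all }j,k.
\end{equation}
Indeed, a point of $S_k\setminus S_j$ is flat, and its fibre in direction $\tau_j$ is not good. Exits and entries alternate, and flat points are exits. So on almost every fibre the number of flat points is at most one plus the number of steep points. Now \eqref{af} for $\tau_j$ gives $\H^2(S_k\setminus S_j)\le C(|\T\setminus Y_j|+\theta(\T))$, which proves \eqref{Sk}.

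Along a fibre, the derivative of $f\cdot\tau_k$ is $e(f)\tau_k\cdot\tau_k$. For $y\in Y_k$, (b) therefore implies
$$M_k(y)^2:=\sup_{0\le r\le r_y}|f\cdot\tau_k|^2\le\frac Ch\int_{(L_y\cap\Lambda)\setminus\omega}|f|^2+Ch\int_{L_y\cap E}|e(f)|^2.$$
We integrate in $y$ and use \eqref{modest}, \eqref{f} and \eqref{af} to get
\begin{equation}\label{trace}
\int_{Y_k}M_k^2\dd y+\int_{S_k}|f\cdot\tau_k|^2\dd\H^2\le Ch\|w\|_E^2.
\end{equation}

\emph{Step 2: Proof of \eqref{L1}.} We write $\mathcal L_1(w)=\mathcal L_1(W)+\mathcal L_1(f)$. Let $\hat\eta:=h^{-1}\int_0^{2Kh}\chi\dd z$, so that $|\hat\eta-\eta|\le d$. Since $\int_\T\Div(\eta\Sigma W)=0$, \eqref{d} and \eqref{modest} give
$$|\mathcal L_1(W)|=h\Big|\int_\T\frac{\hat\eta-\eta}\eta\Div(\eta\Sigma W)\dd y\Big|\le ChB^{1/2}\|W\|_{H^1}\le C\sqrt{h\delta}\,\|w\|_E.$$

To estimate $\mathcal L_1(f)$, write $\Sigma=\sum_kp_k\tau_k\otimes\tau_k$ and $\eta^{-1}\Div(\eta\Sigma)=\sum_kn_k\tau_k$. The coefficients are functions of $y$, with $p_k$ bounded in $C^1$ and $n_k$ bounded. Then
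$$\mathcal L_1(f)=\sum_k\int_{E\cap L}\big(p_k\,\partial_{\tau_k}(f\cdot\tau_k)+n_k\,f\cdot\tau_k\big)\dd x.$$
In the $k$-th integral, the fibres which are not good contribute at most $C\sqrt{h\delta}\|w\|_E$, by \eqref{Yk} and \eqref{f}. On the good fibres we integrate by parts. The resulting volume terms are bounded by $Ch\int_{Y_k}M_k\le Ch^{3/2}\|w\|_E$, and $h^{3/2}\le\sqrt{h\delta}$. By \eqref{af}, the boundary terms are
$$\sum_k\int_{S_k}p_k(f\cdot\tau_k)(\nu\cdot\tau_k)\dd\H^2-\sum_k\int_{Y_k\times\{0\}}p_k(f\cdot\tau_k)(e_z\cdot\tau_k)\dd y.$$
By \eqref{Yk}, \eqref{Sk} and \eqref{trace}, we may replace each $S_k$ by $S_*:=\bigcap_jS_j$ and each $Y_k$ by $\bigcap_jY_j$, at the cost of $C\sqrt{h\delta}\|w\|_E$.

The integrands can now be summed. On the bottom the sum is $\Sigma e_z\cdot f=0$. On $S_*$ it is $\Sigma\nu\cdot f=\Sigma(\nu-e_z)\cdot f$. Since $|f|^2\le C\sum_k|f\cdot\tau_k|^2$, \eqref{theta} and \eqref{trace} yield
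$$\Big|\int_{S_*}\Sigma\nu\cdot f\dd\H^2\Big|\le C\theta(\T)^{1/2}h^{1/2}\|w\|_E\le Ch^{3/2}\|w\|_E.$$
This proves \eqref{L1}.

\emph{Step 3: Proof of \eqref{L2}.} Write $U=\sum_ku_k\tau_k$ with $u_k$ bounded in $C^1(\T)$. Fix $k$, and set $\tau=\tau_k$ and $F:=\eta^{-1}u_k\,w\cdot\tau$. The $k$-th part of $\mathcal L_2(w)$ is
$$\int_\T\Big(h\eta(y)F(y,0)-\tau_z\int_{L_y\cap E}F\dd r\Big)\dd y.$$
By \eqref{Yk}, the integral over $\T\setminus Y_k$ is bounded by the first term on the right of \eqref{L2}. For $y\in Y_k$ we use $|\partial_\tau F|\le C(|w|+|e(w)|)$. It shows that the integrand is at most
$$\Delta_y|F(y,0)|+Ch\int_{L_y\cap E}\big(|w|+|e(w)|\big)\dd r,\qquad\Delta_y:=|\tau_zr_y-h\eta(y)|,$$
in absolute value. The second term integrates to at most $Ch^{3/2}\|w\|_E$.

It remains to bound $\Delta_y$. Along $L_y$ we have $|s-(z-h\eta(y))|\le4K^2h^2$. Suppose that $\Delta_y\ge16K^2h^2$. Consider the points of $L_y$ whose height lies between $\tau_zr_y$ and $h\eta(y)$, within distance $\Delta_y/2$ of $\tau_zr_y$. At these points $\chi\ne\chi^*$ and $|s|\ge\Delta_y/4$. In all cases we thus have
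$$\Delta_y^2\le C\int_{L_y}|\chi-\chi^*||s|\dd r+Ch^4.$$
Hence $\int_{Y_k}\Delta_y^2\le Ch^2\delta$, and $\int_{Y_k}\Delta_y|F(y,0)|\le Ch\sqrt\delta\,\|w\|_{L^2(\Gamma)}$. This proves \eqref{L2}.
\end{proof}

\section{The relative energy inequality}\label{sec:proof}

We now prove Theorem \ref{main}. Choose $\kappa,K$ such that $\eta(t,\cdot)$ satisfies the assumptions of Section \ref{sec:block} for all $t\in[0,T]$, and let $h_0:=\min\{\eps_0,1/(8K)\}$. Constants now have the dependence stated in the theorem. We abbreviate
$$w:=u-v,\qquad A:=\nabla v,\qquad a:=\partial_tv+Av,\qquad b:=\partial_t\xi+(v\cdot\nabla)\xi.$$
By Definition \ref{def}(iv), the mass of $V_t$ is at least $\H^2(S(t))$. Hence
\begin{equation}\label{XB}
X\le\int(1-\xi\cdot\nu)\dd V\le\frac h\gamma\,\E,\qquad B\le\frac{\E}{g}.
\end{equation}

The first equation in \eqref{SW} gives $\partial_ts+v\cdot\nabla s=-s\Div U$ for $z\le\frac12$. For $z\ge\frac14$ we have $s\ge\frac18$. Therefore
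\begin{equation}\label{beta}
\partial_ts+v\cdot\nabla s=\beta s
\end{equation}
on $[0,T]\times\overline D$, with $|\beta|+|\nabla\beta|\le C$. In particular, $\chi^*$ is transported by $v$.

\begin{lemma}[Evolution of the relative energy]\label{evol}
Let $\mathcal D:=2\int_Dm|e(w)|^2+\alpha h\int_\Gamma|w|^2$. For a.e.\ $t$,
$$h\E(t)+\int_0^t\mathcal D\le h\E(0)+\int_0^t(R_1+R_2+R_3),$$
where
\begin{align*}
R_1&:=-\int_D\rho\,w\cdot Aw+\frac gh\int_D(\chi-\chi^*)\beta s-\gamma\int\nu\cdot(A\nu-A\xi+b)\dd V,\\
R_2&:=-\int_{D\setminus E}\big(\rho_{\rm g}\,w\cdot a+2\mu_{\rm g}\,e(v):e(w)\big),\\
R_3&:=-\int_E\big(w\cdot(a+g\nabla\eta+\gamma\nabla\Div\xi)+2\mu\,e(v):e(w)\big)-\alpha h\int_\Gamma U\cdot w.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{GG} and Definition \ref{def}(iv),
\begin{align*}
h\E=\mathcal F-\int_D\rho u\cdot v+\frac12\int_D\rho|v|^2&+\frac gh\Big(\int_D(\chi-\chi^*)s-\int_D\chi z\Big)\\
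&-\gamma\Big(\int_D\chi\Div\xi+\int_\Gamma\xi_z\Big).
\end{align*}
We use Definition \ref{def}(iii) for the first term, (ii) with $\varphi=v$ for the second, and (i) for the others. Note that (i) also holds for $\rho$ in place of $\chi$, because $u(t)\in\mathcal V$. We list the integrands in time according to their origin.

\emph{Inertia.} These terms add up to
$$-\int_D\rho u\cdot(\partial_tv+Au)+\int_D\rho v\cdot(\partial_tv+Au)=-\int_D\rho\,w\cdot(a+Aw).$$

\emph{Viscosity and friction.} These terms add up to
$$-2\int_Dm\,e(u):e(w)-\alpha h\int_\Gamma u\cdot w=-\mathcal D-2\int_Dm\,e(v):e(w)-\alpha h\int_\Gamma U\cdot w.$$

\emph{Gravity.} By \eqref{beta}, the derivative of $\int_D(\chi-\chi^*)s$ is $\int_D(\chi-\chi^*)\beta s+\int_Ew\cdot\nabla s$. The momentum equation contributes $\frac gh\int_Ev_z$, and the term $-\frac gh\int_D\chi z$ contributes $-\frac gh\int_Eu_z$. Since $\nabla s=e_z-h\nabla\eta$, the sum is
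$$\frac gh\int_D(\chi-\chi^*)\beta s-g\int_Ew\cdot\nabla\eta.$$

\emph{Surface tension.} As $\Div v=0$, the momentum equation contributes $-\gamma\int\nu\cdot A\nu\dd V$. The last bracket contributes
$$-\gamma\Big(\int_E\big(\Div\partial_t\xi+v\cdot\nabla\Div\xi+w\cdot\nabla\Div\xi\big)+\int_\Gamma\partial_t\xi_z\Big).$$
Again because $\Div v=0$, we have $v\cdot\nabla\Div\xi=\Div\Psi$ with $\Psi:=(v\cdot\nabla)\xi-A\xi$. On $\Gamma$ we have $\Psi_z=\Div(\xi_zU)$, so $\int_\Gamma\Psi_z=0$. By \eqref{GG} and Definition \ref{def}(iv), the displayed expression equals
$$-\gamma\int\nu\cdot(b-A\xi)\dd V-\gamma\int_Ew\cdot\nabla\Div\xi.$$
Adding the four contributions proves the lemma.
\end{proof}

\begin{lemma}[Quadratic terms]\label{quad}
For a.e.\ $t$ we have $R_1\le Ch\E$ and
$$R_2\le Ch\E+C(\rho_{\rm g}+\mu_{\rm g})+\mu_{\rm g}\int_{D\setminus E}|e(w)|^2.$$
\end{lemma}

\begin{proof}
The bound for $R_2$ is Young's inequality. The first two terms of $R_1$ are bounded by $Ch\E$, by \eqref{rel}.

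For the third term, we differentiate \eqref{beta} in space and find
$$b=(\mathrm{Id}-\xi\otimes\xi)\big(-A^T\xi+s\,|\nabla s|^{-1}\nabla\beta\big).$$
Thus $\xi\cdot b=0$ and $|A^T\xi+b-(\xi\cdot A\xi)\xi|\le C|s|$. Moreover,
$$\nu\cdot(A\nu-A\xi+b)=(\nu-\xi)\cdot A(\nu-\xi)+(\nu-\xi)\cdot(A^T\xi+b).$$
Since $|\nu-\xi|^2=2(1-\xi\cdot\nu)=-2(\nu-\xi)\cdot\xi$, the absolute value of this expression is at most $C(1-\xi\cdot\nu)+Cs^2$.

To integrate $s^2$, we apply \eqref{GG} with $\psi=s^2\xi$ both to $E$ and to $\{s<0\}$. This gives
$$\int s^2\,\xi\cdot\nu\dd V=\int_D(\chi-\chi^*)\Div(s^2\xi)\le Ch^2B.$$
As $|s|\le1$ and $h\gamma\le\sigma+1$, \eqref{XB} yields
$$\gamma\int s^2\dd V\le\gamma\int(1-\xi\cdot\nu)\dd V+C\gamma h^2B\le Ch\E.\qedhere$$
\end{proof}

It remains to treat $R_3$, which is linear in $w$. Let $c_1:=\eps_0\min\{1,g/(\sigma+1)\}$.

\begin{lemma}[Linear terms]\label{lin}
For a.e.\ $t$ with $\E(t)\le c_1h\gamma$,
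$$R_3\le\mu\int_E|e(w)|^2+\frac{\alpha h}2\int_\Gamma|w|^2+Ch(\E+\eps_h).$$
\end{lemma}

\begin{proof}
By \eqref{XB}, assumption \eqref{small} holds, and $\delta\le C\E+h^2$. From \eqref{fields} we obtain, on all of $D$,
\begin{gather*}
a=\partial_tU+(U\cdot\nabla)U+O(z),\qquad e(v)=e(U)-(\Div U)\,e_z\otimes e_z+O(z),\\
\gamma\nabla\Div\xi=-\sigma\nabla\Delta\eta+O\big(|h\gamma-\sigma|+h^2\big).
\end{gather*}
Since $\Div w=0$, it follows that $2e(v):e(w)=\Sigma:e(w)+O(z|e(w)|)$, with $\Sigma$ as in \eqref{SW}. The second equation in \eqref{SW} gives
$$a+g\nabla\eta+\gamma\nabla\Div\xi=\mu\,\eta^{-1}\Div(\eta\Sigma)-\alpha\,\eta^{-1}U+O(z+\lambda),$$
where $\lambda:=h^2+|h\gamma-\sigma|+|\mu-\mu_0|$. Consequently,
$$R_3\le-\mu\mathcal L_1(w)-\alpha\mathcal L_2(w)+C\int_E\big((z+\lambda)|w|+\mu z|e(w)|\big).$$
By \eqref{high}, $\int_E(z+\lambda)^2\le Ch(\E+\eps_h)$. We insert \eqref{L1} and \eqref{L2} and apply Young's inequality, using $\|w\|_{L^2(E)}^2\le2h\E$ and $\mu\le\mu_0+1$. The only term which produces a negative power of $\mu$ is
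$$C\alpha h^{3/2}\|e(w)\|_{L^2(E)}\le\frac\mu3\int_E|e(w)|^2+Ch\,\frac{\alpha^2h^2}\mu,$$
and it is accounted for in \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function
$$\Phi(t):=\E(0)+\frac1h\int_0^t\Big(R_1+R_2+R_3-\frac12\mathcal D\Big)^+$$
is absolutely continuous. By Lemma \ref{evol},
\begin{equation}\label{maj}
\E(t)+\frac1{2h}\int_0^t\mathcal D\le\Phi(t)\qquad\text{for a.e.\ }t.
\end{equation}
For $c_0<c_1$ we have $\Phi(0)<c_1h\gamma$. Let $[0,t_*]\subset[0,T']$ be the maximal interval on which $\Phi\le c_1h\gamma$. By \eqref{maj} and Lemmas \ref{quad} and \ref{lin}, $\Phi'\le C(\Phi+\eps_h)$ a.e.\ on this interval. Gronwall's inequality gives $\Phi\le C_*\eps_h$ on $[0,t_*]$, where $C_*\ge1$ does not depend on $t_*$ or $c_0$.

Choose $c_0:=c_1/(2C_*)$. Then \eqref{thr} implies $\Phi(t_*)\le c_1h\gamma/2$, so that $t_*=T'$. This proves \eqref{est1}.

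The first part of \eqref{est2} follows from \eqref{d} and \eqref{XB}. For the second part, we write
$$j_E-\eta U=\frac1h\int_0^1\chi w'\dd z+\frac Uh\int_0^1\chi(\zeta'-1)\dd z+(\eta_E-\eta)U.$$
Since $\zeta'=1$ for $z\le\frac12$, \eqref{high} and \eqref{d} bound the $L^1$ norm of the right-hand side by $C(\E^{1/2}+\E)$. As $\eps_h\le C$ by \eqref{thr}, the proof is complete.
\end{proof}

\section{Existence of varifold solutions}\label{sec:ex}

The following argument is the one of \cite{Abels}, combined with the standard treatment of variable densities \cite{Lions}. We include it because our boundary conditions are different. All parameters are fixed in this section.

\begin{proof}[Proof of Proposition \ref{exist}]
\emph{Step 1: Approximation.} Choose linearly independent, time-independent test fields $\varphi_1,\varphi_2,\dots$ whose span is $C^1(\overline D)$-dense among all such fields. By reflection and mollification, this span is also dense in $\mathcal V$. Extend each $\varphi_j$ to a smooth, compactly supported field on $\T\times\R$.

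We look for $u_n(t)\in\mathcal V_n:=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$, with flow $\Psi_t$, such that Definition \ref{def}(ii) holds for all $\varphi\in\mathcal V_n$. Here $E_n(t):=\Psi_t(E_0)$, and $V^n_t$ is induced by $S_n(t):=\Psi_t(S_0)$. The initial value $u_n(0)$ is the projection of $u_0$ onto $\mathcal V_n$ in $L^2(\rho(0)\dd x)$. The flow preserves $D$, the half-space $\{z\le0\}$, and volume in $D$. In particular, $S_n(t)$ is the interface of $E_n(t)$.

We pull all integrals back to $D$ and $S_0$. The problem then becomes an ordinary differential equation for $\Psi_t|_{\overline D}\in C^1$ and the moments $\int_D\rho_nu_n\cdot\varphi_j$, $j\le n$. Its right-hand side is locally Lipschitz near volume-preserving diffeomorphisms of $\overline D$, since the mass matrix is positive definite for $\rho_{\rm g}>0$. So there is a local solution. Testing with $u_n$ and using the first variation of area, we obtain Definition \ref{def}(iii) with equality and with $\mathcal F_n(0)\le\mathcal F(0)$. This bounds $u_n$ in $\mathcal V_n$, and the solution exists for all times.

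\emph{Step 2: Compactness.} By the energy bound and Korn's inequality on $D$, the sequence $u_n$ is bounded in $L^\infty(0,T';L^2)\cap L^2(0,T';\mathcal V)$. The functions $\chi_n$ are bounded in $L^\infty(0,T';BV)$ and are equi-Lipschitz in time with values in $C^1(\overline D)^*$. Along a subsequence, therefore,
\begin{gather*}
\chi_n\to\chi\ \text{ in }C([0,T'];L^1),\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,T';\mathcal V),\\
V^n_t\dd t\overset*\rightharpoonup V_t\dd t\ \text{ as measures}.
\end{gather*}
The functionals $\varphi\mapsto\int_D\rho_nu_n(t)\cdot\varphi$ are uniformly bounded with respect to the $L^2$ norm. For each $\varphi_j$ they are equicontinuous in $t$, by the equation. The theorems of Rellich and Arzel\`a--Ascoli show that they converge in $C([0,T'];\mathcal V^*)$ to $\varphi\mapsto\int_D\rho u\cdot\varphi$. Pairing with $u_n$ gives $\iint\rho_n|u_n|^2\to\iint\rho|u|^2$. Hence $\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u$ strongly in $L^2((0,T')\times D)$.

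These convergences yield (i), (iv), and (ii) for $\varphi=\varphi_j$. Density and the product rule in time extend (ii) to all test fields. Finally, (iii) follows by lower semicontinuity, after multiplication by nonnegative functions of time.
\end{proof}

\end{document}
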